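\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\wi}{\widetilde}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

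\title{Bergman kernels and divergent Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For high powers of a positive line bundle, the Bergman kernel of a finite-volume quotient $\wi X/\Gamma$ of a manifold with bounded geometry is known to be the Poincar\'e series of the Bergman kernel of $\wi X$. For low powers this series need not converge absolutely. We prove that Hecke summation nevertheless recovers the Bergman kernel of the quotient in the whole range of Kodaira's vanishing theorem, and that this range is optimal. The only geometric assumption on the complete K\"ahler manifold $\wi X$ is a lower Ricci bound, and the quotient may have infinite volume. The group may be any discrete group of isometries of a product of real and complex hyperbolic spaces, or any cubulated group. For other groups we give a threshold that decreases with the equivariant Hilbert compression.
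\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a connected complete K\"ahler manifold $(\wi X,\omega)$ of complex dimension $n$ and a holomorphic Hermitian line bundle $\wi L$ with $\omega=\frac{\sqrt{-1}}{2\pi}R^{\wi L}$. Suppose that a group $\Gamma$ acts on $\wi L\to\wi X$ by holomorphic Hermitian automorphisms, the action on $\wi X$ being effective and properly discontinuous. Let $\pi:\wi X\to X=\wi X/\Gamma$ be the quotient orbifold and $L$ the quotient bundle. Denote by $\wi P_p$ and $P_p$ the Bergman kernels of the spaces $H^0_{(2)}(\wi X,\wi L^p)$ and $H^0_{(2)}(X,L^p)$ of square-integrable holomorphic sections. This paper concerns the identity
\begin{equation}\label{id}
P_p(\pi(x),\pi(y))=\sum_{g\in\Gamma}\wi P^g_p(x,y),
\qquad\text{where}\quad \wi P^g_p(x,y):=(g^{-1},1).\wi P_p(g.x,y).
\end{equation}
Ioos, Lu, Ma and Marinescu \cite[Theorem 0.1]{ILMM} proved it when $\wi X$ has bounded geometry, $X$ has finite volume and $p$ is sufficiently large. In their proof, $p$ must be so large that the decay of $\wi P_p$ beats the growth of $\Gamma$.

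Our only geometric assumption is that, for some $\kappa\geq0$,
\begin{equation}\label{ric}
\sqrt{-1}R^{K_{\wi X}}\leq\kappa\sqrt{-1}R^{\wi L},
\qquad\text{that is,}\qquad \mathrm{Ric}\geq-2\pi\kappa\,g^{T\wi X}.
\end{equation}
The natural range for \eqref{id} is then the range $p>\kappa$ of Kodaira's vanishing theorem. Absolute convergence can fail there. For a lattice acting on the unit ball one has $\kappa=n+1$, while the series converges absolutely only for $p>2n$. We show that the divergent series can still be summed, and that it has the right sum.

A function $\psi:\Gamma\to[0,\infty)$ with $\psi(1)=0$ is of \emph{negative type} if $e^{-s\psi}$ is positive definite for every $s\geq0$. By Schoenberg's theorem, these are the functions $\psi(g)=\|g.0\|^2$ given by affine isometric actions on Hilbert spaces (see \cite{CCJJV}). We call such a function \emph{admissible} if $\sum_g e^{-s\psi(g)}<\infty$ for some $s>0$, and we call a group admissible if it carries an admissible function. This is a property of the abstract group, unrelated to its action on $\wi X$. It holds for all discrete subgroups of finite products of groups $\SU(m,1)$, $\mathrm{SO}_0(m,1)$ and $\mathrm{SL}_2(\R)$, and for all groups acting properly on a CAT(0) cube complex of bounded valence (Example \ref{ex-groups}).

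Throughout the paper, limits of kernels are uniform on compact subsets of $\wi X\times\wi X$, together with all derivatives. For real $t\geq0$ we write $t!=\int_0^\infty r^te^{-r}dr$.

\begin{theorem}\label{thA}
Assume \eqref{ric}, and let $\psi$ be an admissible function on $\Gamma$. Then the following statements hold for every $p>\kappa$.
\begin{enumerate}
\item[(a)] The series $\sum_{g}e^{-s\psi(g)}\wi P^g_p(x,y)$, which converges for large $\re s$, extends holomorphically to a sector around the positive real axis. Its limit as $s\to0$ in this sector is $P_p(\pi(x),\pi(y))$.
\item[(b)] We have
\begin{equation}\label{ML}
P_p(\pi(x),\pi(y))=\lim_{\eps\to0^+}\ \sum_{g\in\Gamma}\frac{\wi P^g_p(x,y)}{(\eps\psi(g))!}\,,
\end{equation}
where the series converges absolutely for each $\eps>0$.
\item[(c)] The identity \eqref{id} holds at every point $(x,y)$ where its right-hand side converges absolutely.
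\end{enumerate}
\end{theorem}

The range is optimal: (a) and (b) fail for $p=\kappa$, even for an infinite cyclic covering of a compact Riemann surface (Example \ref{ex-sharp}). Theorem \ref{thA} follows from Theorem \ref{th-main}, which allows vector bundles and Hermitian metrics. For instance, if $X$ is a projective manifold, $A$ is ample and $\Gamma$ is admissible, the conclusions hold for $K_X\otimes A$ with \emph{arbitrary} smooth Hermitian metrics, whatever the sign of their curvature.

For other groups, the threshold involves the critical exponent
\begin{equation}\label{delta}
\delta:=\limsup_{R\to\infty}\frac1R\log\#\{g\in\Gamma:d(o,g.o)\leq R\},\qquad o\in\wi X.
\end{equation}
Under \eqref{ric}, Bishop's inequality gives $\delta^2\leq2\pi(2n-1)\kappa$.

\begin{theorem}\label{thB}
Assume \eqref{ric}. Let $\psi$ be of negative type and let $q>1$ be such that $\sum_ge^{-\eps\psi(g)^q}<\infty$ for all $\eps>0$. Then
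\[
P_p(\pi(x),\pi(y))=\lim_{\eps\to0^+}\sum_{g\in\Gamma}e^{-\eps\psi(g)^q}\wi P^g_p(x,y)
\qquad\text{for}\quad p>\kappa+\Big(1-\frac1q\Big)^2\frac{\delta^2}{16\pi}.
\]
For an arbitrary group $\Gamma$ and $p>\kappa+\delta^2/(16\pi)$, the identity \eqref{id} holds with absolute and locally uniform convergence.
\end{theorem}

Suppose that $\Gamma$ is finitely generated, with equivariant Hilbert compression $\alpha\in(0,\frac12]$ in the sense of \cite{GK04}. Then any $q>1/(2\alpha)$ can be used, and the threshold becomes $\kappa+(1-2\alpha)^2\delta^2/(16\pi)$. The last assertion of Theorem \ref{thB} is the limiting case $q=\infty$. It is only a precise form of the usual comparison between decay and growth, and we record it because it contains \cite[Theorem 0.1]{ILMM}.

For compact $X$ and large $p$, the identity \eqref{id} is due to Ma and Marinescu \cite{MM15} and to Lu and Zelditch \cite{LZ16}. For invariant metrics on bounded symmetric domains and integrable weights it goes back to Selberg, Godement \cite{Go58} and Earle \cite{Ea69}; see also \cite[Chap.~7]{Ko95}. Sun \cite{Su25} treats complex hyperbolic manifolds of any volume, with an explicit bound inside the range of absolute convergence. Summation by analytic continuation is Hecke's method \cite{He27}, and the factors in \eqref{ML} are Mittag-Leffler's (see \cite{Ha49}). In the theory of automorphic forms, the continuation is usually obtained from Fourier or spectral expansions, as in Maurischat's work on Siegel Poincar\'e series of low weight \cite{Mau16}. These expansions rely on a homogeneous metric.

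Lu and Zelditch leave open the least $p$ for which \eqref{id} holds, and point to convergence of the series as the natural restriction. Theorem \ref{thA}(c) confirms this in the Kodaira range for admissible groups. We also confirm it in further cases, which include many groups with Kazhdan's property (T).

\begin{theorem}\label{thC}
Assume \eqref{ric} and let $p>\kappa$. If the series in \eqref{id} converges absolutely and locally uniformly, then \eqref{id} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma$ is amenable or admissible, or it acts freely and has a finite subnormal series with factors of these two kinds;
\item[(ii)] $(\wi X,\omega)$ is a Hermitian symmetric space of non-compact type;
\item[(iii)] $X$ is compact, and $\Gamma$ is torsion-free and is either word hyperbolic or isomorphic to a discrete subgroup of a connected linear semisimple Lie group.
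\end{enumerate}
If $n=1$, then for every $\Gamma$ the series converges in this sense and \eqref{id} holds.
\end{theorem}

We do not reach the whole Kodaira range for all groups. An infinite group with property (T) has only bounded functions of negative type, and we do not know whether Theorem \ref{thC} holds without any of the hypotheses (i)--(iii). Example \ref{ex-T} shows that the spectral gap used in our proof cannot suffice by itself.

The proof of Theorem \ref{thA} has three steps. First, the Bochner--Kodaira estimate survives twisting by any positive definite function on $\Gamma$, a principle familiar from index theory \cite{Ro83}. Second, finite propagation speed, used as in \cite{CGT82}, cuts the Poincar\'e series into finite sums. After weighting by $e^{-s\psi}$, these are exponentially small for real $s\geq0$ and at most exponentially large for imaginary $s$. Third, the three lines theorem shows that they remain exponentially small in a sector. The multipliers $e^{-s\psi}$ have been used since Haagerup \cite{Haa79} to sum Fourier series in the reduced $C^*$-algebra of $\Gamma$; see \cite{BC09}. The difficulty here is that \eqref{id} is an evaluation in the trivial representation, which is not continuous on that algebra unless $\Gamma$ is amenable.

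Section \ref{s1} fixes the notation. Section \ref{s2} contains the first two steps, and Section \ref{s3} completes the proofs of Theorems \ref{thA} and \ref{thB}. Theorem \ref{thC} is proved in Section \ref{s4}, and Section \ref{s5} gives the examples.

\section{Setting}\label{s1}

In Sections \ref{s1}--\ref{s3}, $\wi X$ is a connected complete Hermitian manifold and $\wi F$ is a holomorphic Hermitian vector bundle on it. The group $\Gamma$ acts effectively and properly discontinuously on $\wi X$ by holomorphic isometries, and the action lifts to $\wi F$. We assume that the exponent \eqref{delta} is finite. We write $\wi P$ and $P$ for the Bergman projections of $\wi F$ and of $F=\wi F/\Gamma$, and also for their kernels, and we define $\wi P^g$ as in \eqref{id}.

The group acts on sections by $(gu)(x)=g.u(g^{-1}.x)$, so that $\wi P^g$ is the kernel of $g^{-1}\wi P$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, applied to sections, refer to the $L^2$-product on $\wi X$. For a compact set $K\subset\wi X$ put
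\[
N_K:=\#\{g\in\Gamma:gK\cap K\neq\emptyset\}.
\]
Each point of $\wi X$ lies in $gK$ for at most $N_K$ elements $g$.

Let $\Omega_0^{0,\bullet}$ be the space of smooth compactly supported $(0,\bullet)$-forms with values in $\wi F$, and let $D=\sqrt2(\db+\db^*)$. By Chernoff's theorem \cite{Ch73}, $D$ is essentially self-adjoint on $\Omega_0^{0,\bullet}$. Moreover, $e^{itD}$ preserves this space and enlarges supports by a distance at most $|t|$. We will also use the abstract part of that theorem \cite[Lemma 2.1]{Ch73}: a dense space of smooth vectors of a unitary one-parameter group, invariant under the group and its generator, is a core for every power of the generator.

The next lemma reduces statements about kernels to statements about test sections.

\begin{lemma}\label{weak}
Consider a family of sesquilinear forms $Q$ on $\Omega_0^{0,0}$ that vanish whenever one argument lies in $\db^*\Omega_0^{0,1}$. Suppose that for every compact set $K$ there is a constant $C_K$, common to the family, with $|Q(u,v)|\leq C_K\|u\|\|v\|$ for $u,v$ supported in $K$. Then the Schwartz kernels of these forms are holomorphic in $x$, antiholomorphic in $y$ and locally uniformly bounded. Within the family, convergence of $Q(u,v)$ for all $u,v$ implies convergence of the kernels.
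\end{lemma}

\begin{proof}
The vanishing condition is the Cauchy--Riemann system for the kernel, in the sense of distributions. Fix a local holomorphic chart and frame. By the mean value formula, each component at $x$ of a holomorphic section is its product with a test section $v_x$, whose support and norm are locally bounded in $x$. The entries of the kernel are therefore of the form $Q(v_y,v_x)$. This gives the local bound, and the last assertion follows from Montel's theorem.
\end{proof}

If $K'$ is a compact neighbourhood of $K$, the mean value inequality gives
\begin{equation}\label{l2}
\sum_{g\in\Gamma}\sup_{K\times K}|\wi P^g|^2
\leq C\sum_{g\in\Gamma}\int_{gK'\times K'}|\wi P|^2
\leq CN_{K'}\int_{K'}\Tr\wi P(y,y)\,dv(y)<\infty .
\end{equation}
Hence $\sum_gc(g)\wi P^g$ converges absolutely and locally uniformly for every $c\in\ell^2(\Gamma)$. The same reasoning applies to first powers. Namely, suppose that
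\begin{equation}\label{l1}
\sum_{g\in\Gamma}|\langle g^{-1}\wi Pu,v\rangle|\leq C_K\|u\|_{\cC^1}\|v\|_{\cC^1}
\end{equation}
for all compact $K$ and all test sections $u,v$ supported in $K$. Testing on the sections $v_x$ shows that $\sum_g|\wi P^g|$ is locally bounded. The mean value inequality then gives $\sum_g\sup_{K\times K}|\wi P^g|<\infty$.

\section{Covering manifolds}\label{s2}

Let $\mathcal P$ be the set of positive definite functions $\phi$ on $\Gamma$ with $\phi(1)=1$. They satisfy $|\phi|\leq1$. For $\phi\in\mathcal P$ and compactly supported sections $u,v$ of any $\Gamma$-equivariant Hermitian bundle, define
\begin{equation}\label{twist}
\langle u,v\rangle_\phi:=\sum_{g\in\Gamma}\phi(g)\langle g^{-1}u,v\rangle
=\int_U\sum_{h,k\in\Gamma}\phi(kh^{-1})\big\langle(k^{-1}u)(x),(h^{-1}v)(x)\big\rangle\,dv(x),
\end{equation}
where $U$ is a measurable fundamental domain. For $u=v$ the integrand is non-negative, because $(\phi(kh^{-1}))_{k,h}$ is a positive semidefinite matrix. This remains true if the fibre metric is replaced by any invariant semipositive Hermitian form. Thus pointwise inequalities between invariant Hermitian forms pass to the products \eqref{twist}. The first expression in \eqref{twist} shows that an equivariant differential operator has the same formal adjoint for all $\phi$, and that
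\begin{equation}\label{compare}
\|u\|_\phi^2\leq N_K\|u\|^2\qquad\text{if $u$ is supported in $K$}.
\end{equation}

Let $L^2_\phi$ be the separated completion of $\Omega_0^{0,\bullet}$ for $\|\cdot\|_\phi$. The group $e^{itD}$ is unitary on $L^2$ and commutes with $\Gamma$, so it preserves \eqref{twist}. For $u\in\Omega_0^{0,\bullet}$, the curve $t\mapsto e^{itD}u$ is smooth in $L^2_\phi$, by finite propagation speed and \eqref{compare}. We obtain a unitary group $e^{itD_\phi}$ on $L^2_\phi$. Its generator extends $D$, and $\Omega_0^{0,\bullet}$ is a core for all powers of $D_\phi$. In particular $D_\phi^2$ preserves the degree. Let $\Box_\phi$ be its restriction to degree $0$, and $P_\phi$ the orthogonal projection onto $\Ker\Box_\phi$.

There are two extreme cases. If $\phi$ is the indicator function of $\{1\}$, then $P_\phi=\wi P$. If $\phi$ is the constant function $\one$, then $u\mapsto\sum_ggu$ identifies $L^2_\one$ with the space of square-integrable forms on $X$. Since $D_\one$ is the adjoint of its restriction to test forms, its kernel in degree $0$ is $H^0_{(2)}(X,F)$. Therefore
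\begin{equation}\label{down}
\langle P_\one u,v\rangle_\one=\int_{\wi X\times\wi X}\big\langle P(\pi(x),\pi(y))u(y),v(x)\big\rangle\,dv(x)\,dv(y).
\end{equation}

\begin{definition}
The bundle $\wi F$ has \emph{uniform gap} $\sigma>0$ if the spectrum of $\Box_\phi$ is contained in $\{0\}\cup[\sigma^2,\infty)$ for every $\phi\in\mathcal P$.
\end{definition}

\begin{proposition}\label{gap}
\begin{enumerate}
\item[(a)] Suppose that $(\wi X,\omega)$ is K\"ahler and that $\sqrt{-1}R^{\wi F\otimes K_{\wi X}^{-1}}\geq\lambda\,\omega\otimes\mathrm{Id}$ in the sense of Nakano, with $\lambda>0$. Then $\wi F$ has uniform gap $\sqrt{2\lambda}$.
\item[(b)] Suppose that $\wi F$ has uniform gap $\sigma$, and replace the metrics of $\wi X$ and $\wi F$ by uniformly equivalent invariant Hermitian metrics. Then the new data have uniform gap $c\sigma$, where $c>0$ depends only on $n$ and the constants of equivalence.
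\end{enumerate}
\end{proposition}

\begin{proof}
(a) Regard $(0,1)$-forms with values in $\wi F$ as $(n,1)$-forms with values in $\wi F\otimes K_{\wi X}^{-1}$. On these forms the Bochner--Kodaira--Nakano formula \cite[Chap.~VII]{De} reads
\begin{equation}\label{BKN}
\tfrac12D^2=\nabla^{1,0}(\nabla^{1,0})^*+\mathcal R,
\end{equation}
where $\mathcal R$ is an invariant Hermitian endomorphism with $\mathcal R\geq\lambda$. By the remarks after \eqref{twist}, $\langle D^2\beta,\beta\rangle_\phi\geq2\lambda\|\beta\|_\phi^2$ for all $\beta\in\Omega_0^{0,1}$. Taking $\beta=Du$ with $u\in\Omega_0^{0,0}$, we get
\[
\|\Box_\phi u\|_\phi^2\geq2\lambda\langle\Box_\phi u,u\rangle_\phi .
\]
This extends from the core to the domain of $\Box_\phi$, and it excludes spectrum in $(0,2\lambda)$.

(b) Let $\db_\phi$ be the closure of $\db:\Omega_0^{0,0}\to\Omega_0^{0,1}$ in $L^2_\phi$. The quadratic form of $\Box_\phi$ is $2\|\db_\phi u\|_\phi^2$. The gap condition is therefore equivalent to
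\[
\sqrt2\,\|\db_\phi u\|_\phi\geq\sigma\operatorname{dist}(u,\Ker\db_\phi)\qquad\text{for all }u\in\operatorname{Dom}\db_\phi .
\]
By \eqref{twist}, the change of metrics alters $\|\cdot\|_\phi$ by bounded factors independent of $\phi$. It does not alter the operator $\db_\phi$.
\end{proof}

We now cut the Poincar\'e series into finite sums. For functions $c,b$ on $\Gamma$ we write $(c,b):=\sum_gc(g)b(g)$.

\begin{proposition}\label{cut}
Suppose that $\wi F$ has uniform gap $\sigma$. Let $\delta'>\delta$ and let $K$ be compact. For $u,v\in\Omega_0^{0,0}$ supported in $K$, put $a(g):=\langle g^{-1}\wi Pu,v\rangle$. There are finitely supported functions $b_0,b_1,\dots$ on $\Gamma$, sesquilinear in $(u,v)$ and independent of $K$ and $\delta'$, such that
\begin{gather}
a=\sum_{j\geq0}b_j\ \text{ in }\ell^2(\Gamma),\qquad
\langle P_\one u,v\rangle_\one=\sum_{j\geq0}(\one,b_j),\label{cut1}\\
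|(\phi,b_j)|\leq Ce^{-\sigma j}\|u\|\|v\|\qquad\text{for all }\phi\in\mathcal P,\label{cut2}\\
\|b_j\|_{\ell^1}\leq Ce^{(\delta'/2-\sigma)j}\|u\|\|v\|.\label{cut3}
\end{gather}
The constant $C$ is independent of $j$, $\phi$, $u$ and $v$.
\end{proposition}

\begin{proof}
Consider the even entire functions
\[
f_j(\xi):=\frac{\cos\big(j\sqrt{\xi^2-\sigma^2}\big)}{\cosh(j\sigma)},\qquad j\geq0 .
\]
They satisfy $f_j(0)=1$, and $|f_j(\xi)|\leq2e^{-\sigma j}$ for real $\xi$ with $|\xi|\geq\sigma$. By the uniform gap, in degree $0$ we have
\begin{equation}\label{approx}
\|f_j(D_\phi)-P_\phi\|\leq2e^{-\sigma j}\qquad\text{for all }\phi\in\mathcal P .
\end{equation}
Moreover $|f_j(\xi)|\leq C_je^{j|\im\xi|}$ on $\C$. By the Paley--Wiener--Schwartz theorem, $f_j$ is the Fourier transform of a distribution supported in $[-j,j]$. Pair this distribution with the curve $t\mapsto e^{itD}u$, which is smooth both in $L^2$ and in $L^2_\phi$. We find that $f_j(D)u$ is a smooth section supported within distance $j$ of $K$, and that its class in $L^2_\phi$ is $f_j(D_\phi)u$.

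Put $a_j(g):=\langle g^{-1}f_j(D)u,v\rangle$. If $K\subset B(o,r)$, then $a_j(g)=0$ unless $d(o,g.o)\leq j+2r$. So the support of $a_j$ has at most $Ce^{\delta'j}$ elements. Since $(\phi,a_j)=\langle f_j(D_\phi)u,v\rangle_\phi$, the estimates \eqref{compare} and \eqref{approx} give
\begin{equation}\label{aj1}
\big|(\phi,a_j)-\langle P_\phi u,v\rangle_\phi\big|\leq2N_Ke^{-\sigma j}\|u\|\|v\|.
\end{equation}
For any square-integrable section $w$,
\[
\sum_g|\langle g^{-1}w,v\rangle|^2\leq\|v\|^2\sum_g\int_{gK}|w|^2\leq N_K\|w\|^2\|v\|^2 .
\]
Taking $w=(f_j(D)-\wi P)u$, we obtain
\begin{equation}\label{aj2}
\|a_j-a\|_{\ell^2}\leq2\sqrt{N_K}\,e^{-\sigma j}\|u\|\|v\|.
\end{equation}
Let $b_0:=a_0$ and $b_j:=a_j-a_{j-1}$ for $j\geq1$. Then \eqref{cut1} and \eqref{cut2} follow from \eqref{aj1} and \eqref{aj2}. The bound \eqref{cut3} follows from \eqref{aj2} and the Cauchy--Schwarz inequality on the support of $b_j$.
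\end{proof}

\section{Summation of Poincar\'e series on covering manifolds}\label{s3}

For $0<\theta<\pi/2$, let $S_\theta:=\{s\in\C^*:|\arg s|\leq\theta\}\cup\{0\}$. We first write the summation factors as superpositions of exponentials with exponents in $S_\theta$.

\begin{lemma}\label{laplace}
Let either $f(t)=1/t!$ and $0<\theta<\frac\pi2$, or $f(t)=e^{-t^q}$ with $q>1$ and $\frac\pi2(1-\frac1q)<\theta<\frac\pi2$. Then there is a finite complex measure $\mu$ on $S_\theta$ such that $f(t)=\int e^{-st}d\mu(s)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
After a logarithmic change of variable, Hankel's formula reads
\[
\frac1{t!}=\frac1{2\pi i}\int_{\mathcal C_A}\exp(e^s)\,e^{-st}\,ds .
\]
Here $\mathcal C_A$ is the suitably oriented boundary of the half-strip $\{\re s\geq A,\ |\im s|\leq\pi\}$, and $A$ is arbitrary. For large $A$ the contour lies in $S_\theta$. The measure is finite, because $\exp(e^s)=\exp(-e^{\re s})$ on the horizontal sides.

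In the second case, choose $\eta$ with $\frac\pi2-\theta<\eta<\frac\pi{2q}$, and put $h(t):=e^{-t^q}-e^{-t}$. On the sector $|\arg t|\leq\eta$ we have $|h(t)|\leq C\min(|t|,e^{-c|t|})$. For $s\in i\R$, let $\widehat h(s):=\int_0^\infty h(t)e^{st}dt$. If $\pm\im s\geq0$, we may turn the path of integration to the ray $\arg t=\pm\eta$. On this ray, $\re(st)\leq-c'|s||t|$ whenever $\theta\leq\pm\arg s\leq\frac\pi2$. Hence $\widehat h$ extends continuously to these two closed sectors, holomorphically in their interiors, with $|\widehat h(s)|\leq C(1+|s|)^{-2}$. Since $h(0)=0$, Fourier inversion and Cauchy's theorem give, for all $t\geq0$,
\[
h(t)=\frac1{2\pi i}\int_{i\R}\widehat h(s)e^{-st}ds=\frac1{2\pi i}\int_{\partial S_\theta}\widehat h(s)e^{-st}ds,
\]
both contours being oriented upwards. It remains to add the Dirac mass at $s=1$.
\end{proof}

In the next statement, $\pi^*P$ denotes the kernel $P(\pi(x),\pi(y))$.

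\begin{theorem}\label{th-main}
Suppose that $\wi F$ has uniform gap $\sigma$.
\begin{enumerate}
\item[(a)] Let $\psi$ be admissible, and let $0<\theta<\pi/2$ satisfy $\theta\delta<\pi\sigma$. Then $\sum_ge^{-s\psi(g)}\wi P^g$ extends from large $\re s$ to a continuous family of kernels on $S_\theta$, holomorphic in the interior, whose value at $s=0$ is $\pi^*P$. If $\psi(g)\leq M(1+d(o,g.o))$ for some $M$, it also extends holomorphically to a disc around $0$.
\item[(b)] If $\psi$ is admissible, then $\sum_g\wi P^g/(\eps\psi(g))!\to\pi^*P$ as $\eps\to0^+$.
\item[(c)] Let $\psi$ be of negative type and let $q>1$. Suppose that $\sum_ge^{-\eps\psi(g)^q}<\infty$ for all $\eps>0$, and that $(1-\frac1q)\delta<2\sigma$. Then $\sum_ge^{-\eps\psi(g)^q}\wi P^g\to\pi^*P$ as $\eps\to0^+$.
\item[(d)] If $\Gamma$ is amenable, with F{\o}lner sequence $(E_k)$, then $\sum_g\frac{\#(E_k\cap gE_k)}{\#E_k}\wi P^g\to\pi^*P$ as $k\to\infty$.
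\item[(e)] If $\delta<2\sigma$, then $\sum_g\wi P^g$ converges absolutely and locally uniformly to $\pi^*P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be any function of negative type. Let $0<\theta<\pi/2$ satisfy $\theta\delta<\pi\sigma$, and choose $\delta'>\delta$ with $\theta\delta'<\pi\sigma$. Take $u,v$ supported in $K$ with $\|u\|=\|v\|=1$. With the notation of Proposition \ref{cut}, consider the entire functions
\[
B_j(s):=\sum_{g\in\Gamma}e^{-s\psi(g)}b_j(g).
\]
For $\re s\geq0$ we have $|B_j(s)|\leq Ce^{(\delta'/2-\sigma)j}$, by \eqref{cut3}. For real $s\geq0$ the function $e^{-s\psi}$ belongs to $\mathcal P$, so $|B_j(s)|\leq Ce^{-\sigma j}$, by \eqref{cut2}. Apply the three lines theorem to the bounded function $B_j(e^\zeta)$ on the strips $0\leq\pm\im\zeta\leq\pi/2$. It gives the key estimate
\begin{equation}\label{key}
|B_j(s)|\leq C\exp\Big(-\Big(\sigma-\frac{\delta'|\arg s|}{\pi}\Big)j\Big),\qquad|\arg s|\leq\frac\pi2 .
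\end{equation}
Therefore $B:=\sum_jB_j$ converges uniformly on $S_\theta$. It is continuous there, holomorphic in the interior, and bounded by a constant independent of $u$ and $v$. By \eqref{cut1},
\begin{equation}\label{B0}
B(0)=\langle P_\one u,v\rangle_\one ,
\end{equation}
and by \eqref{down} this is the form with kernel $\pi^*P$.

(a) For large $\re s$ we have $e^{-s\psi}\in\ell^2(\Gamma)$. Then \eqref{cut1} gives $B(s)=(e^{-s\psi},a)$, which is the form with kernel $\sum_ge^{-s\psi(g)}\wi P^g$. If $u$ or $v$ lies in $\db^*\Omega_0^{0,1}$, then $a=0$, and so $B$ vanishes on all of $S_\theta$ by analytic continuation. Thus Lemma \ref{weak} applies to the forms $B(s)$, $s\in S_\theta$, and the first assertion follows from \eqref{B0}.

Suppose now that $\psi(g)\leq M(1+d(o,g.o))$. The description of the support of $b_j$ in the proof of Proposition \ref{cut} gives $|B_j(s)|\leq Ce^{(M+\delta'/2-\sigma)j}$ for $|s|\leq1$. Let $w(s)$ be the harmonic measure of the unit circle in the slit disc $\{|s|<1\}\setminus[0,1)$, extended by $0$ on the slit. The two-constants theorem gives
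\[
|B_j(s)|\leq C\exp\big(-\sigma j+(M+\delta'/2)\,w(s)\,j\big).
\]
Since $w(s)\to0$ as $s\to0$, the series $\sum_jB_j$ converges uniformly on a disc around $0$, whose radius is independent of $K$. Lemma \ref{weak} applies as before.

(b) and (c). Let $f$ be the corresponding function of Lemma \ref{laplace}. We can choose $\theta$ in the range of that lemma with $\theta\delta<\pi\sigma$. In case (c), this is exactly the assumption $(1-\frac1q)\delta<2\sigma$. In both cases $f(\eps\psi)\in\ell^2(\Gamma)$ for every $\eps>0$; in case (b) this holds because $1/t!$ decays faster than every exponential. By \eqref{cut1} and the uniform convergence of $\sum_jB_j$ on $S_\theta$,
\[
(f(\eps\psi),a)=\sum_{j\geq0}(f(\eps\psi),b_j)=\sum_{j\geq0}\int B_j(\eps s)\,d\mu(s)=\int B(\eps s)\,d\mu(s).
\]
The right-hand side is bounded independently of $\eps$, $u$ and $v$. By dominated convergence it tends to $B(0)\mu(S_\theta)=B(0)f(0)=B(0)$. We conclude by \eqref{B0} and Lemma \ref{weak}, after renaming $\eps^q$ as $\eps$ in case (c).

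(d) The functions $\phi_k(g)=\#(E_k\cap gE_k)/\#E_k$ are finitely supported, belong to $\mathcal P$ and tend to $\one$ pointwise. By \eqref{cut1}, \eqref{cut2} and dominated convergence, $(\phi_k,a)=\sum_j(\phi_k,b_j)$ is bounded and tends to $\sum_j(\one,b_j)$. Lemma \ref{weak} applies again.

(e) Take $\delta'<2\sigma$. By \eqref{cut3}, the series $a=\sum_jb_j$ converges in $\ell^1(\Gamma)$ and \eqref{l1} holds. Then \eqref{cut1} gives $(\one,a)=\langle P_\one u,v\rangle_\one$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
By \eqref{ric}, the exponent $\delta$ is finite and
\[
\sqrt{-1}R^{\wi L^p\otimes K_{\wi X}^{-1}}\geq2\pi(p-\kappa)\,\omega .
\]
By Proposition \ref{gap}(a), $\wi L^p$ has uniform gap $\sigma=\sqrt{4\pi(p-\kappa)}$ for every $p>\kappa$. Parts (a) and (b) of Theorem \ref{th-main} give parts (a) and (b) of Theorem \ref{thA}. Part (c) of Theorem \ref{thA} follows from \eqref{ML} by dominated convergence, since $1/t!$ is bounded on $[0,\infty)$ and tends to $1$ at $0$. Theorem \ref{thB} follows from parts (c) and (e) of Theorem \ref{th-main}.
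\end{proof}

\begin{remark}\label{metrics}
When $X$ is compact, all invariant metrics are uniformly equivalent. By Proposition \ref{gap}, if $X$ is a projective manifold and $A$ is ample, the pullback of $K_X\otimes A$ has a uniform gap for every choice of Hermitian metrics.

Proposition \ref{gap} also covers the Hermitian setting of \cite[Theorem 2.2]{ILMM}. There the given metric is uniformly equivalent to the K\"ahler metric defined by $R^{\wi L}$. The latter has bounded Ricci curvature, and the auxiliary bundle $\wi E$ has bounded curvature. Hence $\wi L^p\otimes\wi E$ has uniform gap $c\sqrt p$ for large $p$, and Theorem \ref{th-main} applies without any assumption on the volume of $X$.
\end{remark}

The following consequence does not mention any series.

\begin{corollary}
Under the hypotheses of Theorem \ref{thA}, the pullback of every element of $H^0_{(2)}(X,L^p)$ is a locally uniform limit of elements of $H^0_{(2)}(\wi X,\wi L^p)$. In particular, if the first space generates $k$-jets at a regular point $\pi(x)$, then the second generates $k$-jets at $x$.
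\end{corollary}

\begin{proof}
The sections $P_p(\cdot,\pi(y))$ span a dense subspace of $H^0_{(2)}(X,L^p)$. For fixed $y$, the sums in \eqref{ML} lie in $H^0_{(2)}(\wi X,\wi L^p)$, because their coefficients are in $\ell^1(\Gamma)$. The statement on jets follows since linear subspaces of a jet space are closed.
\end{proof}

\section{Convergent Poincar\'e series}\label{s4}

We prove Theorem \ref{thC}. We keep the notation of Section \ref{s2}, with $\wi F=\wi L^p$.

\begin{proof}[Proof in case {\rm(i)}]
For admissible groups this is Theorem \ref{thA}(c). For amenable groups it follows from Theorem \ref{th-main}(d) by dominated convergence. Suppose that $\Gamma$ acts freely and that $\{1\}=\Gamma_0\lhd\dots\lhd\Gamma_k=\Gamma$ is a series with such factors. Each $\wi X/\Gamma_i$ is a complete K\"ahler manifold satisfying \eqref{ric}, on which $\Gamma_{i+1}/\Gamma_i$ acts freely. An absolutely convergent series may be grouped by cosets. By induction on $i$, the Bergman kernel of $\wi X/\Gamma_i$ is therefore $\sum_{g\in\Gamma_i}\wi P_p^g$.
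\end{proof}

Symmetric spaces and Riemann surfaces are both treated with the heat operator. For $u,v\in\Omega_0^{0,0}$, put $a^t(g):=\langle g^{-1}e^{-tD^2}u,v\rangle$, and write
\[
e^{-tD^2}=(4\pi t)^{-1/2}\int_\R e^{-r^2/4t}e^{irD}dr .
\]
The function $g\mapsto\langle g^{-1}e^{irD}u,v\rangle$ is bounded by $\|u\|\|v\|$ and is supported on at most $Ce^{\delta'|r|}$ elements. Fubini's theorem therefore gives $a^t\in\ell^1(\Gamma)$ and
\[
(\one,a^t)=\langle e^{-t\Box_\one}u,v\rangle_\one\longrightarrow\langle P_\one u,v\rangle_\one\qquad\text{as }t\to\infty .
\]
Also $a^t\to a$ pointwise. So \eqref{id} will follow once we show that $a^t\to a$ in $\ell^1(\Gamma)$.

\begin{proof}[Proof in case {\rm(ii)}]
Realize $\wi X$ as a bounded circled domain centred at $y$, and let $H$ be the connected isotropy group of $y$. The bundle $\wi L^p$ is trivial, with an $H$-invariant weight. Since $p>\kappa$, constants are square-integrable, and $f:=\wi P_p(\cdot,y)$ is a non-zero constant in this trivialization. Its pointwise norm is bounded below by $ce^{-Cd(\cdot,y)}$. We may thus write $e^{-tD^2}(\cdot,y)=\chi_tf$, where $\chi_t$ is an $H$-invariant function. The Gaussian bound for the heat kernel \cite[Theorem 4]{MM15} shows that $\chi_1$ is bounded.

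Let $\chi$ be any $H$-invariant test function. At a generic point, the gradients of $\re\chi$ and $\im\chi$ are tangent to a maximal flat through $y$, on which $\omega$ vanishes. Hence $2|\db\chi|^2=|d\chi|^2$, and
\[
\|D(\chi f)\|^2=\int_{\wi X}|d\chi|^2|f|^2dv .
\]
So, on $H$-invariant functions, multiplication by $f$ intertwines $e^{-tD^2}$ with the heat semigroup of the weighted manifold $(\wi X,|f|^2dv)$. This semigroup contracts $L^\infty$, whence $\sup|\chi_t|\leq\sup|\chi_1|$ for $t\geq1$. By homogeneity,
\[
|e^{-tD^2}(x,y)|\leq C|\wi P_p(x,y)|\qquad\text{for all }t\geq1\text{ and }x,y\in\wi X .
\]
By the convergence hypothesis and dominated convergence, $a^t\to a$ in $\ell^1(\Gamma)$.
\end{proof}

\begin{proof}[Proof for $n=1$]
The argument follows Berndtsson's use of Kato's inequality for $\db$ in one variable \cite{Be92}. Put $\lambda=2\pi(p-\kappa)$. For $n=1$, the formula \eqref{BKN} is equivalent to $D^2=\nabla^*\nabla+\mathcal R$ on $(0,1)$-forms, with $\mathcal R\geq\lambda$. The Kato--Simon inequality (see \cite{Gu17}) gives $|e^{-tD^2}\beta|\leq e^{-\lambda t}e^{-t\Delta}|\beta|$, where $\Delta\geq0$ is the scalar Laplacian. Since $e^{-t\Delta}$ contracts $L^1$, for $u,v$ supported in $K$ we obtain
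\[
\Big\|\frac{d}{dt}a^t\Big\|_{\ell^1}=\sum_g\big|\langle g^{-1}e^{-tD^2}Du,Dv\rangle\big|\leq N_Ke^{-\lambda t}\|Du\|_{L^1}\|Dv\|_{L^\infty}.
\]
Thus $a^t$ converges in $\ell^1(\Gamma)$ and \eqref{l1} holds. This gives both the convergence and the identity.
\end{proof}

\begin{proof}[Proof in case {\rm(iii)}]
These groups satisfy the Bost conjecture, by Lafforgue \cite{La02} and Mineyev--Yu \cite{MY02}. By Berrick, Chatterji and Mislin \cite{BCM04}, they therefore satisfy the $\ell^1$ Bass conjecture. For a torsion-free group, this implies that every idempotent $(A_g)_{g\in\Gamma}$ of the convolution algebra $\ell^1(\Gamma,M_N(\C))$ satisfies
\begin{equation}\label{bass}
\sum_{g\in\Gamma}\Tr A_g=\Tr A_1 .
\end{equation}
The same holds in $\ell^1(\Gamma,\mathcal S_1)$, where $\mathcal S_1$ is the algebra of trace class operators on a separable Hilbert space. Indeed, the union of the closed subalgebras $\ell^1(\Gamma,M_N(\C))$ is dense. By holomorphic functional calculus, every idempotent is then similar to one lying in such a subalgebra, and both sides of \eqref{bass} are traces.

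Take the fundamental domain $U$ relatively compact. Let $A_g$ be the operator on $L^2(U,\wi L^p)\simeq L^2(X,L^p)$ with kernel $\wi P_p^{g^{-1}}$. The relation $\wi P_p^2=\wi P_p$ says that $(A_g)$ is idempotent under convolution. By the convergence hypothesis and the mean value inequality, the Hilbert--Schmidt norms of the $A_g$ are summable. Being its own square, $(A_g)$ then belongs to $\ell^1(\Gamma,\mathcal S_1)$.

Hence $Q:=\sum_gA_g$ is an orthogonal projection. Its kernel is the right-hand side of \eqref{id}, so its range lies in $H^0(X,L^p)$. The action is free because $\Gamma$ is torsion-free. Kodaira vanishing on $X$ and on $\wi X$, together with Atiyah's $L^2$-index theorem \cite{At76}, gives $\Tr A_1=\dim H^0(X,L^p)$. By \eqref{bass} this is the rank of $Q$, and so $Q=P_p$.
\end{proof}

\section{Main examples}\label{s5}

\begin{example}[Admissible groups]\label{ex-groups}
Subgroups and finite products of admissible groups are admissible. Write $g\in\SU(m,1)$ in blocks as $\left(\begin{smallmatrix}A&b\\c^T&d\end{smallmatrix}\right)$, acting on the unit ball by $g.z=(Az+b)/(c.z+d)$, and put $\psi(g):=\log|d|$. For $z=g.0$ and $w=h.0$ we have
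\[
e^{-2s\psi(h^{-1}g)}=\frac{(1-|z|^2)^s(1-|w|^2)^s}{(1-\langle z,w\rangle)^s\,(1-\langle w,z\rangle)^s}.
\]
This is a positive definite kernel for $s\geq0$, since $(1-t)^{-s}$ has non-negative Taylor coefficients. So $\psi$ is of negative type, as is known from \cite{FH74}. For $s>2m$ the function $e^{-s\psi}$ is integrable on $\SU(m,1)$, and it changes by a bounded factor under translation by a compact set. Adding these functions over the factors, we see that every discrete subgroup of a finite product of groups $\SU(m,1)$ or $\mathrm{PU}(m,1)$ is admissible. This includes the factors $\mathrm{SO}_0(m,1)\subset\SU(m,1)$ and $\mathrm{SL}_2(\R)\simeq\SU(1,1)$.

If $\Gamma$ acts on a CAT(0) cube complex, the combinatorial distance from a vertex to its translate by $g$ is of negative type \cite{NR97}. It is admissible when the action is proper and the valence is bounded. This covers finitely generated free groups, free abelian groups and right-angled Artin groups, and finitely presented $C'(1/6)$ groups \cite{Wi04}. The word length of a finitely generated Coxeter group is admissible by \cite{BJS88}.
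\end{example}

\begin{example}[The ball]
Let $\Gamma\subset\SU(n,1)$ be any discrete subgroup acting effectively on the unit ball $B_n$, and let $\wi L$ be the homogeneous bundle with $\wi L^{n+1}=K_{B_n}$. Then $\kappa=n+1$. The space $H^0_{(2)}(X,L^p)$ consists of the holomorphic functions with
\[
f(g.z)=(c.z+d)^pf(z)\quad\text{for all }g\in\Gamma,\qquad\int_{B_n/\Gamma}|f|^2(1-|z|^2)^{p-n-1}dm<\infty,
\]
where $dm$ is Lebesgue measure. By Theorem \ref{th-main}(a), for every $p\geq n+2$ the series
\[
\frac{(p-1)!}{\pi^n(p-n-1)!}\sum_{g\in\Gamma}\frac{|d|^{-s}}{(c.z+d)^p\,(1-\langle g.z,w\rangle)^p}
\]
extends holomorphically to a neighbourhood of $[0,\infty)$. Its value at $s=0$ is the reproducing kernel of this space.

Suppose now that $X$ is compact and $n+2\leq p\leq2n$, and equip $X$ and $L^p$ with arbitrary smooth Hermitian metrics. The Poincar\'e series of the Bergman kernel never converges absolutely and locally uniformly. Otherwise $\wi P_p(\cdot,w)$ would be a non-zero holomorphic function $f$ with $\int_{B_n}|f|(1-|z|^2)^{p/2-n-1}dm<\infty$. This is impossible, because the exponent is at most $-1$ and the spherical means of $|f|$ increase with the radius. Nevertheless, by Proposition \ref{gap}(b), parts (a) and (b) of Theorem \ref{th-main} apply to all these metrics.
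\end{example}

\begin{example}[The range $p>\kappa$ is optimal]\label{ex-sharp}
Let $X$ be a compact Riemann surface of genus $\gamma\geq2$ with a metric of constant curvature, and let $L=K_X$, so that $\kappa=1$. Let $\wi X\to X$ be a connected covering with group $\Gamma=\Z$, on which $\psi(k)=|k|$ is admissible. Take $p=1$.

Fourier series in $\Gamma$ decompose $\wi P_1$ into the Bergman projections of the bundles $K_X\otimes\chi$, where $\chi$ runs through the unitary characters of $\Z$. For non-trivial $\chi$ these projections have rank $\gamma-1$, by the Riemann--Roch theorem. The numbers $\int_U\wi P_1^k(x,x)\,dv(x)$ are the Fourier coefficients of this rank function. They equal $\gamma-1$ for $k=0$ and vanish otherwise. Therefore, for every $c\in\ell^2(\Z)$ with $c(0)=1$,
\[
\int_U\sum_{k\in\Z}c(k)\wi P_1^k(x,x)\,dv(x)=\gamma-1,\qquad\text{whereas}\qquad\int_XP_1(x,x)\,dv(x)=\gamma .
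\]
No family of such sums converges to $\pi^*P_1$. In particular, parts (a) and (b) of Theorem \ref{thA} fail at $p=\kappa$.
\end{example}

\begin{example}[Property (T)]\label{ex-T}
Let $X$ be a compact K\"ahler manifold, and let $\wi X\to X$ be a Galois covering whose group is infinite and has property (T). By Sunada's estimate \cite{Sun89}, the Laplacians of $X$ twisted by unitary representations of $\Gamma$ without invariant vectors have a common positive lower bound. Hence the trivial line bundle has a uniform gap. Its Bergman kernels are $\wi P=0$ and $P=1/\mathrm{Vol}(X)$, so no summation factors can recover $P$ from $\wi P$. Some hypothesis on $\Gamma$ is thus necessary in Theorem \ref{th-main}. This example does not decide whether one is necessary for $\wi L^p$ in the range $p>\kappa$.
\end{example}

\end{document}
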